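# A short proof of Hawking mass rigidity for nearly round stable CMC spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Sun proved that a nearly round stable constant mean curvature sphere with zero Hawking mass bounds a Euclidean or hyperbolic ball. We give a short proof with an explicit pinching constant. The main step is to multiply the equation for the conformal factor by $x_1^2-x_3^2$ and integrate. A separate elementary argument extends the theorem to all spheres of nonnegative Gauss curvature.

## 1. Introduction

Fix $\kappa\ge0$. Let $\Omega$ be a compact, connected, orientable Riemannian 3-manifold with scalar curvature $R\ge-6\kappa^2$. Suppose that $\Sigma=\partial\Omega$ is a sphere of constant mean curvature $H\ge0$ with respect to the outward normal $\nu$. Let $A$ be its second fundamental form and $K$ its Gauss curvature. The sphere is *stable* if
$$Q(f):=\int_\Sigma\big(|\nabla f|^2-Vf^2\big)\ge0\quad\text{whenever }\int_\Sigma f=0,\qquad V:=|A|^2+\operatorname{Ric}(\nu,\nu).$$
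Its Hawking mass and normalized Gauss curvature are
$$m_H(\Sigma)=\frac{|\Sigma|^{1/2}}{(16\pi)^{3/2}}\Big(16\pi-\int_\Sigma(H^2-4\kappa^2)\Big),\qquad \hat K=\frac{|\Sigma|}{4\pi}K .$$
For $\kappa=0$, Christodoulou and Yau [3] showed that stability implies $m_H\ge0$. Bartnik [2] raised the question of rigidity.

**Theorem 1.** *Suppose that $\Sigma$ is stable, $m_H(\Sigma)=0$ and $|\hat K-1|\le\frac14$. Then $\Sigma$ is round, and $\Omega$ is isometric to a geodesic ball in the simply connected space form of curvature $-\kappa^2$.*

The cases $\kappa=0$ and $\kappa=1$ give the main theorem of Sun [13] and its hyperbolic version (Theorems 1 and 2 there). After his normalization $|\Sigma|=4\pi$, Sun's hypothesis is $|K-1|<\delta_0$ for an unspecified small $\delta_0$. Compactness of $\Omega$ and the sign of $H$ are implicit in [13]; without these conventions the exterior of a Euclidean ball would be a counterexample. We assume orientability in place of simple connectedness.

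### Previous proofs

All the proofs I know reduce the problem to showing that a solution of
$$\Delta u=6(1-e^u)\quad\text{on }S^2\tag{1}$$
vanishes, and then apply the positive mass theorem.

- Sun [13] derives (1) from the equality case of an eigenvalue theorem of El Soufi and Ilias. His proof that small solutions vanish uses $W^{2,2}$ estimates, Sobolev embedding, a table of fifteen products of spherical harmonics, a quartic identity in five variables, and an infinite iteration.
- Shi, Sun, Tian and Wei [10] prove rigidity for antipodally symmetric spheres and deduce it for $\hat K\le2$. They use the sphere covering inequality [5], Bol's inequality and an analysis of nodal sets.
- Gui, Hang, Moradifam and Wang [4], and in 2026 Gui and Moradifam [6], weaken the symmetry hypothesis by further nodal and topological arguments based on the sphere covering inequality.

To my knowledge the problem with no additional hypothesis is open, and it is not settled here.

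### What is new

Section 2 contains the whole proof of Theorem 1. It keeps Sun's observation that the quadratic term of $e^u$ obstructs small solutions, but needs none of the tools listed above. A Lagrange multiplier replaces the eigenvalue theorem, and one test function replaces the table and the quartic identity. All estimates are made in $L^2$ and are homogeneous in $\|u\|_{L^2}$, so no elliptic estimate or iteration is needed.

Section 3 is not needed for Theorem 1. It shows that a one-sided curvature bound suffices.

**Theorem 2.** *Theorem 1 remains true if $|\hat K-1|\le\frac14$ is replaced by either*

*(i) $\hat K\le2$ everywhere, or*

*(ii) $\hat K>-1$ everywhere.*

Case (i) is due to [10]; the proof here avoids both the sphere covering inequality and Bol's inequality. Case (ii) appears to be new. It includes every sphere with $K\ge0$.

### Quoted results

We use two standard results, both of which the earlier proofs also use.

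**Balanced uniformization** (Hersch [7]). *Every Riemannian 2-sphere is isometric to some $(S^2,e^ug_0)$ with $\int_{S^2}x_ie^u=0$ for $i=1,2,3$. Here $g_0$ is the metric of the unit sphere $S^2\subset\mathbb R^3$.*

**Positive mass theorem for balls.** *A compact, connected, orientable 3-manifold with $R\ge-6\kappa^2$, whose boundary is isometric to $(S^2,g_0)$ and has mean curvature $2\sqrt{1+\kappa^2}$, is isometric to a geodesic ball in the space form of curvature $-\kappa^2$.*

For $\kappa=0$ see Miao [9] and Shi–Tam [11]. For $\kappa>0$ see Shi–Tam [12, Theorem 3.8], or [1, Theorem A]. We apply this result only after proving that $\Sigma$ is exactly round.

From now on $\nabla$, $\Delta$, $\int$, $\perp$ and the $L^2$ norm $\|\cdot\|$ refer to $g_0$. Let $E_l$ be the space of spherical harmonics of degree $l$, on which $-\Delta=l(l+1)$. Thus $E_1$ consists of the linear forms and $E_2$ of the trace-free quadratic forms.

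## 2. Proof of Theorem 1

### Step 1. The equation

Rescale so that $|\Sigma|=4\pi$, changing $\kappa$ accordingly. Then $m_H=0$ means $H=2\sqrt{1+\kappa^2}$, and the Gauss equation gives
$$V=\tfrac12R+\tfrac12|A^\circ|^2+\tfrac34H^2-K\ \ge\ 3-K,$$
where $A^\circ$ is the trace-free part of $A$.

Write $\Sigma=(S^2,e^ug_0)$ with $\int x_ie^u=0$, so that $Q(f)=\int(|\nabla f|^2-Ve^uf^2)$. As in [3], stability and Gauss–Bonnet give
$$0\le\sum_{i=1}^3Q(x_i)=8\pi-\int Ve^u\le8\pi-\int(3-K)e^u=0 .$$
Hence $V=3-K$, and each $x_i$ minimizes $Q$ subject to $\int fe^u=0$. The three Euler–Lagrange equations say that
$$(2-Ve^u)\,x=e^u\xi\qquad\text{for all }x\in S^2,$$
with a constant vector $\xi\in\mathbb R^3$. Since $\xi$ is a multiple of every $x\in S^2$, it is zero. Thus $Ve^u=2$, that is,
$$K=3-2e^{-u}.\tag{2}$$
Together with $Ke^u=1-\frac12\Delta u$, this gives (1). Multiplying (1) by $x_i$ and integrating shows that $u\perp E_1$.

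By the positive mass theorem for balls, it remains to prove that $u=0$.

### Step 2. The function $u$ is close to a quadratic form

By (2), the hypothesis $|K-1|\le\frac14$ gives $e^{|u|}\le\frac87$, and hence $|u|\le\frac17$. Put $N=e^u-1-u$. Then (1) reads
$$(\Delta+6)u=-6N,\tag{3}$$
and Taylor's theorem gives
$$|N|\le\tfrac12e^{|u|}u^2\le\tfrac1{12}|u|,\qquad |u^2-2N|\le\tfrac13e^{|u|}|u|^3\le\tfrac1{18}u^2.\tag{4}$$
Let $\phi$ be the orthogonal projection of $u$ onto $E_2$. Since $u\perp E_1$ and $|6-l(l+1)|\ge6$ for $l\ne1,2$, equation (3) yields
$$\|u-\phi\|\le\|N\|\le\tfrac1{12}\|u\|.\tag{5}$$

### Step 3. The test function

Choose orthonormal coordinates in which
$$\phi=\sum_i a_ix_i^2,\qquad a_1+a_2+a_3=0,\qquad |a_1|\ge|a_2|\ge|a_3|.$$
Put $S=\sum a_i^2$ and $F=x_1^2-x_3^2$. The two smaller coefficients cannot have opposite signs, so $a_2a_3\ge a_3^2$ and
$$a_1^2-a_3^2=a_2^2+2a_2a_3\ge a_2^2+a_2a_3+a_3^2=\tfrac12S .$$
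The means of $x_1^6$, $x_1^4x_2^2$ and $x_1^2x_2^2x_3^2$ over $S^2$ are $\frac{15}{105}$, $\frac3{105}$ and $\frac1{105}$. It follows that the mean of $\phi^2x_i^2$ is $(8a_i^2+2S)/105$. So $\phi^2$ has mean $14S/105$, while $\phi^2F$ has mean $8(a_1^2-a_3^2)/105\ge4S/105$. Therefore
$$\int\phi^2F\ge\tfrac27\|\phi\|^2\ge\tfrac27\cdot\tfrac{143}{144}\|u\|^2\ge\tfrac14\|u\|^2,$$
where the second inequality uses (5).

On the other hand, $F\in E_2$, so (3) gives $\int NF=0$. Since $|F|\le1$ and $\|u+\phi\|\le2\|u\|$, estimates (4) and (5) give
$$\int\phi^2F=\int(\phi^2-u^2)F+\int(u^2-2N)F\le\Big(\frac16+\frac1{18}\Big)\|u\|^2=\tfrac29\|u\|^2 .$$
As $\frac29<\frac14$, we conclude that $u=0$. This proves Theorem 1. ∎

## 3. One-sided curvature bounds

Step 1 did not use the pinching hypothesis. By (2), Theorem 2 therefore reduces to showing that a solution $u\perp E_1$ of (1) vanishes in each of the cases
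$$\text{(i)}\quad e^u\le2,\qquad\qquad\text{(ii)}\quad e^u>\tfrac12,\ \text{ equivalently }\ \Delta u<3 .$$
Let $P=E_0\oplus E_1\oplus E_2$. On $P^\perp$ we have the spectral gap $-\Delta\ge12$. Case (ii) needs a weighted version of this gap. We obtain it from the Bochner–Kodaira identity and the duality argument familiar from Hörmander's $L^2$ estimates [8].

**Lemma 3.** *Let $\varphi\in C^\infty(S^2)$ satisfy $\Delta\varphi\le\mu$ for a constant $\mu\le3$. Then every real $w\in H^2(S^2)$ with $w\perp P$ satisfies*
$$\int e^{-\varphi}(\Delta w)^2\ge\int e^{-\varphi}(12-2\mu-\Delta\varphi)|\nabla w|^2 .$$

*Proof.* In a conformal coordinate with $g_0=\lambda^2|dz|^2$, write a smooth $s$-differential as $f\,(\lambda\,dz)^s$. The standard operators
$$\eth f=2\lambda^{s-1}\partial_z(\lambda^{-s}f),\qquad \bar\eth f=2\lambda^{-s-1}\partial_{\bar z}(\lambda^sf)$$
are globally defined, and respectively raise and lower $s$ by one. They satisfy $\eth^*=-\bar\eth$ and $\bar\eth\eth-\eth\bar\eth=2s$. On real functions, $\bar\eth\eth w=\Delta w$ and $|\eth w|=|\nabla w|$.

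Let $\|\cdot\|_\varphi$ be the $L^2$ norm with weight $e^{-\varphi}$. For this norm the adjoint of $\bar\eth$ is $-D$, where $D=\eth-(\eth\varphi)$. Since $\bar\eth D-D\bar\eth=2s-\Delta\varphi$, we have
$$\|\bar\eth f\|_\varphi^2=\|Df\|_\varphi^2+\int e^{-\varphi}(2s-\Delta\varphi)|f|^2.\tag{6}$$
If $h=\bar\eth f$, then $\|h\|_\varphi^2\le\|Dh\|_\varphi\|f\|_\varphi$. So for $k>0$,
$$\|h\|_\varphi^2\ge k\|f\|_\varphi^2\quad\Longrightarrow\quad\|Dh\|_\varphi^2\ge k\|h\|_\varphi^2.\tag{7}$$

By density we may assume that $w$ is a finite sum of harmonics of degree at least 3. For $Y\in E_l$, the commutation rule gives
$$\bar\eth^2\eth^3Y=\big(2-l(l+1)\big)\big(6-l(l+1)\big)\,\eth Y .$$
Hence we can write $f_1:=\eth w=\bar\eth f_2$ and $f_2=\bar\eth f_3$, where $f_s$ is an $s$-differential. Applying (6) and (7) alternately gives
$$\|f_2\|_\varphi^2\ge(6-\mu)\|f_3\|_\varphi^2,\qquad \|Df_2\|_\varphi^2\ge(6-\mu)\|f_2\|_\varphi^2,$$
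$$\|f_1\|_\varphi^2\ge(10-2\mu)\|f_2\|_\varphi^2,\qquad \|Df_1\|_\varphi^2\ge(10-2\mu)\|f_1\|_\varphi^2 .$$
Inserting the last inequality into (6) with $f=f_1$ proves the lemma. ∎

**Lemma 4.** *Let $u$ solve (1) and satisfy (i) or (ii).*

*(a) If $v=u\circ T$ with $T\in O(3)$, and $u-v\perp P$, then $u=v$.*

*(b) If $f\not\equiv0$ is Lipschitz and $e^uf\perp P$, then $\int|\nabla f|^2>6\int e^uf^2$.*

*Proof.* (a) Put $w=u-v$. In case (i), as in [10],
$$12\int w^2\le\int|\nabla w|^2=6\int(e^u-e^v)w .$$
But $6(e^u-e^v)w<12w^2$ wherever $w\neq0$. Hence $w=0$.

In case (ii), take $\varphi=(u+v)/2$, so that $\mu:=\max\Delta\varphi<3$. By (1),
$$e^{-\varphi}\Delta w=-12\sinh(w/2),\qquad e^{-\varphi}(6-\Delta\varphi)=6\cosh(w/2).$$
Integrating by parts gives
$$\int e^{-\varphi}(\Delta w)^2=\int e^{-\varphi}(6-\Delta\varphi)|\nabla w|^2 .$$
Since $12-2\mu>6$, Lemma 3 forces $\nabla w=0$. As $w\perp E_0$, we get $w=0$.

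(b) Solve $\Delta w=e^uf$ with $w\in H^2$ and $w\perp P$. We claim that
$$I:=\int e^uf^2=\int e^{-u}(\Delta w)^2>6\int|\nabla w|^2 .$$
In case (ii) this follows from Lemma 3 with $\varphi=u$, because $e^{-u}(6-\Delta u)=6$. In case (i) we have $I\ge\frac12\int(\Delta w)^2\ge6\int|\nabla w|^2$. Equality throughout would force $0\ne w\in E_3$, and then $e^u=2$ almost everywhere, contrary to (1). This proves the claim.

Since $0<I=-\int\nabla f\cdot\nabla w$, Cauchy–Schwarz now gives $I^2<\frac16I\int|\nabla f|^2$. ∎

**Proof of Theorem 2.** The integral identities in the last two steps come from [10]; we include their proofs.

*Reflection symmetry.* Choose coordinates that diagonalize the $E_2$ component of $u$. Since $u\perp E_1$, the projection of $u$ onto $P$ is even in each $x_i$. By Lemma 4(a), so is $u$.

*Signs of the angular derivatives.* Let $X_3=x_1\partial_2-x_2\partial_1$, and define $X_1,X_2$ cyclically. Put $q_i=X_iu$ and $L=\Delta+6e^u$. Differentiating (1) gives $Lq_i=0$.

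The function $q_3$ has the same parity as $x_1x_2$ in each variable. In particular it vanishes where $x_1x_2=0$. So $\tilde q=|q_3|\operatorname{sgn}(x_1x_2)$ is Lipschitz and has the same parities. The form
$$B(f,h)=\int(\nabla f\cdot\nabla h-6e^ufh)$$
satisfies $B(q_3,\cdot)=0$ and $B(\tilde q,\tilde q)=B(q_3,q_3)=0$.

Choose $(\alpha,\beta)\ne(0,0)$ so that $f=\alpha q_3+\beta\tilde q$ satisfies $\int e^ufx_1x_2=0$. Then $B(f,f)=0$, and $e^uf\perp P$ by parity. Lemma 4(b) gives $f=0$. Thus $q_3$ does not change sign on $\{x_1>0,\ x_2>0\}$. By the strong maximum principle, either $q_3\equiv0$ or $q_3$ has no zero there. The analogous statements hold for $q_1$ and $q_2$.

*Axial symmetry.* Applying $X_1$ to $Lq_2=0$ gives $L(X_1q_2)=-6e^uq_1q_2$. Multiplying by $q_3$ and integrating, we obtain
$$\int e^uq_1q_2q_3=0 .$$
The integrand is even in each variable. If no $q_i$ vanished identically, it would have a strict sign on the open positive octant, which is impossible. After relabelling, $q_3\equiv0$, so $u$ is a function of $t=x_3$.

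*Conclusion.* Put $y=(1-t^2)u'(t)$. Then $y(\pm1)=0$, and (1) reads $y'=6(1-e^u)$. Differentiating gives
$$(1-t^2)y''+6y=yy' .$$
Multiply by $t$ and integrate by parts over $[-1,1]$. The left side gives $0$, because $(t-t^3)''=-6t$. The right side gives $-\frac12\int_{-1}^1y^2\,dt$. Hence $y=0$, and so $u=0$. ∎
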